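\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ud}{\mathrm d}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\pJL}{p_{\mathrm{JL}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Isolated singularities beyond the scale-invariant rate]{Failure of the scale-invariant bound at isolated singularities of the Lane--Emden and Gelfand equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $p\le(n+2)/(n-2)$, every positive solution of $-\Delta u=u^p$ in a punctured ball of $\R^n$ satisfies $u(x)\le C|x|^{-2/(p-1)}$ near the origin. In the supercritical theory of Bidaut-V\'eron and V\'eron this estimate is a hypothesis. We show that it is false in general. If $p\ge\pJL(n-1)$, the Joseph--Lundgren exponent of dimension $n-1$, there are stable solutions with an isolated singularity that grow along a line faster than any prescribed power of $1/|x|$. For stable solutions this range of exponents is optimal. The construction also applies to $-\Delta u=e^u$ for $n\ge11$. It yields extremal solutions with a single singular point at which the linearized potential is not $\mathcal O(|x|^{-2})$, so the inverse-square upper bound in a question of Brezis and V\'azquez fails for both model nonlinearities.
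\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the growth near the origin of classical solutions of
\begin{equation}\tag{$\mathcal P$}\label{P}
-\Delta u=f(u)\quad\text{in }B_1^*:=B_1\setminus\{0\}\subset\R^n,\qquad n\ge3.
\end{equation}
The nonlinearity $f$ and its scaling exponent $m$ are
\begin{equation*}
f(u)=u^p,\quad p>1,\quad m:=\frac2{p-1},
\qquad\text{or}\qquad
f(u)=e^u,\quad m:=0.
\end{equation*}
In the first case all solutions are understood to be positive. The estimate suggested by scaling is
\begin{equation}\tag{$\mathcal B$}\label{B}
\limsup_{x\to0}|x|^2f'(u(x))<\infty,
\end{equation}
that is, $u\le C|x|^{-2/(p-1)}$ or $e^u\le C|x|^{-2}$ near the origin. The constant may depend on $u$. A solution is called stable if
\begin{equation}\label{stable}
\int f'(u)\varphi^2\,\ud x\le\int|\nabla\varphi|^2\,\ud x
\end{equation}
for all $\varphi\in C_c^1(B_1^*)$. We prove that \eqref{B} can fail, even for stable solutions (Theorem~\ref{thm1}), and we find all exponents $p$ for which it fails in the stable class (Theorem~\ref{thm2}).

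For $1<p\le(n+2)/(n-2)$, estimate \eqref{B} holds for every solution. This is due to Lions~\cite{Li}, Aviles~\cite{Av}, Gidas and Spruck~\cite{GS}, and Caffarelli, Gidas and Spruck~\cite{CGS}. The analogous bound for the critical Hartree equation was proved by Andrade, Feng, Piccione and Yang~\cite{AFPY}. For supercritical $p$, Bidaut-V\'eron and V\'eron~\cite{BVV} described the singularities under the assumption that \eqref{B} holds. An upper bound is also assumed in the supercritical part of the recent work of Xu and Yang~\cite{XY}. The nonradial homogeneous solutions of \cite{BVV,DGW} satisfy \eqref{B}. Faster growth is known for the critical equation with a variable coefficient~\cite{Ta} or on a curved background~\cite{HJWXZ}. To our knowledge, it has remained open whether \eqref{B} holds for all solutions of the Lane--Emden equation itself.

Put $N:=n-1$ and write $x=(x',y)\in\R^N\times\R$. Our hypothesis is
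\begin{equation}\tag{$\mathrm{JL}$}\label{JL}
2m\le N-4-2\sqrt{N-1}.
\end{equation}
For $f(u)=e^u$ it means $n\ge11$. For $f(u)=u^p$ it means $p\ge\pJL(n-1)$, where
\begin{equation*}
\pJL(N):=1+\frac4{N-4-2\sqrt{N-1}}\quad\text{if }N\ge11,
\qquad \pJL(N):=\infty\quad\text{if }N\le10,
\end{equation*}
is the exponent of Joseph and Lundgren~\cite{JL}. Under \eqref{JL}, set
\begin{equation}\label{exponents}
c_*:=(m+2)(N-2-m),\qquad
\gamma:=\frac{N-2}2-\sqrt{\frac{(N-2)^2}4-c_*},\qquad
\sigma:=\gamma-m.
\end{equation}
Let $U$ be the radial solution of $-\Delta U=f(U)$ in $\R^N$ with $U(0)=1$. Its rescalings are
\begin{equation*}
U_\lambda(\rho):=\lambda^{-m}U(\rho/\lambda)\quad\text{if }f(u)=u^p,
\qquad
U_\lambda(\rho):=U(\rho/\lambda)-2\log\lambda\quad\text{if }f(u)=e^u.
\end{equation*}

\begin{theorem}[Fast isolated singularities]\label{thm1}
Assume \eqref{JL} and let $\ell>\sigma$ be an even integer. Then \eqref{P} has a smooth stable solution $u=u(|x'|,y)$ such that, as $x\to0$,
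\begin{equation}\label{profile}
f'(u(x))=(1+\mathrm o(1))\,f'\bigl(U_{\lambda(|x|)}(|x'|)\bigr)\simeq\bigl(|x'|+\lambda(|x|)\bigr)^{-2},
\end{equation}
where $\lambda(r)=r^{\ell/\sigma+\mathrm o(1)}$. In particular, $u(x)\to+\infty$ as $x\to0$, and
\begin{equation*}
f'(u(0,y))=|y|^{-2\ell/\sigma+\mathrm o(1)}\quad\text{as }y\to0.
\end{equation*}
\end{theorem}

Thus \eqref{B} is false. Since $\ell$ can be arbitrarily large, it remains false when $|x|^2$ is replaced by any other fixed power of $|x|$.

\begin{remark}
For $-\Delta u=u^3$ in dimension $14$ we have $\sigma=4$. Estimate \eqref{B} would give $u\le C|x|^{-1}$, whereas our solutions satisfy $u(0,y)=|y|^{-\ell/4+\mathrm o(1)}$ for $\ell=6,8,\dots$. For $-\Delta u=e^u$ in dimension $11$ we again have $\sigma=4$, and $e^{u(0,y)}=|y|^{-\ell/2+\mathrm o(1)}$.
\end{remark}

The range of powers in Theorem~\ref{thm1} cannot be enlarged.

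\begin{theorem}[Sharp threshold]\label{thm2}
Let $n\ge3$ and $f(u)=u^p$ with $p>1$. Every stable solution of \eqref{P} satisfies \eqref{B} if and only if $p<\pJL(n-1)$.
\end{theorem}

We make no claim about unstable solutions with $(n+2)/(n-2)<p<\pJL(n-1)$.

Our next result concerns the Dirichlet problem
\begin{equation}\label{gelfand}
-\Delta v=\Lambda g(v)\quad\text{in }\Omega,\qquad v=0\quad\text{on }\partial\Omega,
\end{equation}
in a smooth bounded domain, with $g(v)=(1+v)^p$ or $g(v)=e^v$. Minimal classical solutions exist for $\Lambda$ in a maximal interval $(0,\Lambda^*)$. Their limit as $\Lambda\uparrow\Lambda^*$ is the extremal solution $v^*$. Brezis and V\'azquez~\cite[Problem~5]{BV} asked, for general convex $g$, whether $g'(v^*)$ behaves like the inverse square of the distance near a singularity. Villegas~\cite{Vi} settled the case of the ball, where the upper bound always holds and the lower bound fails for certain $g$. In general domains the upper bound fails already for the model nonlinearities.

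\begin{theorem}[Extremal solutions]\label{thm3}
Assume \eqref{JL} and let $K>0$. There is a smooth bounded domain $\Omega\ni0$ whose extremal solution belongs to $C^\infty(\overline\Omega\setminus\{0\})$ and satisfies $|y|^Kg'(v^*(0,y))\to\infty$ as $y\to0$.
\end{theorem}

The construction also works at infinity, where it gives unbounded solutions.

\begin{theorem}[Exterior domains]\label{thm4}
Assume \eqref{JL} and let $\ell\ge0$ be an even integer. Then $-\Delta u=f(u)$ has a smooth solution in $\R^n\setminus\overline B_1$ with
\begin{equation*}
f'(u(0,y))=|y|^{2(\ell+n-2-2\gamma)/\sigma+\mathrm o(1)}\quad\text{as }|y|\to\infty.
\end{equation*}
\end{theorem}

Let us describe the ideas. Our construction can be compared with the proof of the upper bound in \cite[Section~4.2]{AFPY}. There one rescales at points where the bound fails, identifies the limit as an entire solution, and compares the tail of this limit with the contribution of the rest of the solution. By positivity the second term is the larger one, and moving spheres turn the imbalance into a contradiction.

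Here a similar comparison appears as a matching condition. The limit is now $U(|x'|)$, and its tail is measured from the singular solution $U_*=\lim_{\lambda\to0}U_\lambda$. For $\rho\gg\lambda$, the difference $U_*-U_\lambda$ has size $\lambda^\sigma\rho^{-\gamma}$, with an extra logarithm when equality holds in \eqref{JL}. The rest of the solution contributes a solution of the equation linearized at $U_*(|x'|)$. Positivity of $u$ puts no sign condition on this term. We may therefore take it to be $|x'|^{-\gamma}$ times a polynomial that equals $y^\ell$ on the axis. The two terms balance when $\lambda^\sigma\approx|y|^\ell$, and then $\lambda\ll|y|$ because $\ell>\sigma$. Below the threshold we use a similar blow-up argument. Moving spheres are not available for supercritical $p$, and a monotonicity formula takes their place.

The closest earlier construction is due to Sz\'ekelyhidi~\cite{Sz}. He obtained minimal hypersurfaces with an isolated singularity and a cylindrical tangent cone by varying a leaf of the Hardt--Simon foliation along the axis; see also Simon~\cite{Si}. We owe the geometric picture to that work. The rates $\ell/\sigma$ are elliptic counterparts of the type II blow-up rates of Herrero and Vel\'azquez~\cite{HV}, whose borderline case was treated by Seki~\cite{Se}. The splitting into two coupled problems is in the spirit of the gluing method of \cite{dPKW}. Our implementation is elementary. After division by the scaling mode of $U$, the logarithmic derivative of that mode becomes a bounded barrier for the nonlinear term, and the problem away from the axis reduces to finitely many ordinary differential equations. The case of equality in \eqref{JL} needs no separate treatment.

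Section~\ref{sec:prelim} collects the properties of $U$. The solutions are constructed in Section~\ref{sec:construction}. Theorems~\ref{thm1}, \ref{thm3} and~\ref{thm4} are deduced in Section~\ref{sec:consequences}, and Theorem~\ref{thm2} is proved in Section~\ref{sec:upper}.

\section{Preliminaries}\label{sec:prelim}

We assume \eqref{JL} until the end of Section~\ref{sec:consequences}, and use the following notation.
\begin{itemize}
\item The constants $c,C>0$ depend only on $n$, $f$ and $\ell$. Further dependence is shown by a subscript. We write $a\simeq b$ if $cb\le a\le Cb$.
\item We put $\rho=|x'|$, $r=|x|$, $t=\log r$ and $\zeta=y/r$, so that $1-\zeta^2=(\rho/r)^2$.
\item Functions of $(\rho,y)$ are called axially symmetric and are identified with functions of $(t,\zeta)$.
\end{itemize}

Condition \eqref{JL} reads $m+2\le N/2-\sqrt{N-1}$. Hence $c_*=N^2/4-(N/2-m-2)^2\le(N-2)^2/4$, and $\gamma$ is the smaller root of $\gamma(N-2-\gamma)=c_*$. Since $m+2<(N-2)/2$ and $(m+2)(N-4-m)<c_*$, we have $\gamma>m+2$. Therefore
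\begin{equation}\label{signs}
\sigma>2,\qquad M:=N-2\gamma\ge2,\qquad N-2-m-\gamma>0.
\end{equation}

\subsection{The radial profile}

A dot denotes $s\,\ud/\ud s$. Define $Z:=mU+\dot U$ if $f(u)=u^p$, and $Z:=2+\dot U$ if $f(u)=e^u$. In both cases
\begin{equation*}
Z_\lambda(\rho):=\lambda^{-m}Z(\rho/\lambda)=-\lambda\partial_\lambda U_\lambda(\rho),
\qquad \Delta_{x'}Z_\lambda+f'(U_\lambda)Z_\lambda=0.
\end{equation*}
We also set
\begin{equation*}
V:=s^2f'(U),\qquad \xi:=\frac{f''(U)}{f'(U)}Z,\qquad \eta:=\gamma+\frac{\dot Z}Z,
\qquad \omega:=\bigl(\log(e+s)\bigr)^{-1/2}.
\end{equation*}
The next lemma is a form of classical facts \cite{JL,GNW}. We prove it because the identities will be needed.

\begin{lemma}\label{lem:profile}
The solution $U$ is global, and $Z>0$ and $0<\eta\le\gamma$ on $[0,\infty)$. Moreover,
\begin{equation}\label{profileest}
f'(U)\simeq(1+s)^{-2},\qquad c_*-V\simeq\xi\le\frac C{1+s},\qquad
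\eta+|\dot\eta|+|\ddot\eta|+\xi\le C\omega,
\end{equation}
and
\begin{equation}\label{etaeq}
\ddot\eta+(M-2+2\eta)\dot\eta=-V\xi.
\end{equation}
\end{lemma}

\begin{proof}
On any interval $[0,s_0)$ where $U$ is defined and $Z>0$, the definitions and the equation $\ddot Z+(N-2)\dot Z+VZ=0$ give
\begin{equation}\label{odes}
\dot V=V\xi,\qquad
\dot\xi=\Bigl(\eta-\sigma-\frac m2\xi\Bigr)\xi,\qquad
\dot\eta+\eta^2+(M-2)\eta=c_*-V.
\end{equation}
Differentiating the last identity gives \eqref{etaeq}. The equation for $U$ gives $\dot Z+(N-2-m)Z=(c_*-V)f(U)/f'(U)$, that is,
\begin{equation}\label{gap}
c_*-V=\frac{m+2}2\,(\eta+N-2-m-\gamma)\,\xi.
\end{equation}

We have $Z(0)>0$ and $\eta(0)=\gamma$. Let $[0,s_0)$ be the maximal interval on which $U$ is defined, $Z>0$ and $\eta>0$. There $V$ and $s^\gamma Z$ increase, and $V<c_*$ by \eqref{gap} and \eqref{signs}. Suppose that $s_0<\infty$. Then $V$ has a finite positive limit at $s_0$, so $U$ extends beyond $s_0$. Also $Z(s_0)>0$, so $\eta(s_0)=0$. Now \eqref{gap} and \eqref{odes} give $\dot\eta(s_0)=c_*-V(s_0)>0$, which is impossible at a first zero. Hence $s_0=\infty$. Since $V$ is increasing and bounded, $f'(U)\simeq(1+s)^{-2}$.

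By \eqref{etaeq}, the function $s^{N-2}Z^2\dot\eta$ is decreasing. It vanishes at $0$, so $\eta$ is decreasing and $\eta\le\gamma$. Thus \eqref{gap} gives $c_*-V\simeq\xi$. Integrating the last identity in \eqref{odes} and using the first, we find, for $s>1$,
\begin{equation*}
\eta(s)^2\log s\le\int_1^s\eta^2\,\frac{\ud s'}{s'}
\le\gamma+C\int_1^\infty\xi\,\frac{\ud s'}{s'}\le\gamma+C\log\frac{c_*}{V(1)}.
\end{equation*}
So $\eta\le C\omega$. As $\sigma>2$, it follows that $\dot\xi\le-\xi$ for large $s$, whence $\xi\le C/(1+s)$. Finally, \eqref{odes} and \eqref{etaeq} give $|\dot\eta|+|\ddot\eta|\le C(\eta+\xi)$.
\end{proof}

Note that $U$, $Z$, $\xi$ and $\eta$ are smooth as radial functions on $\R^N$.

\subsection{Axially symmetric functions}

On axially symmetric functions,
\begin{equation}\label{polar}
r^2\Delta=\partial_t^2+(N-1)\partial_t+(1-\zeta^2)\partial_\zeta^2-N\zeta\partial_\zeta,
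\qquad \frac{r^2}\rho\partial_\rho=\partial_t-\zeta\partial_\zeta.
\end{equation}
If $F=F(\rho,\mu)$ and $\mu=\mu(t)$, the chain rule gives
\begin{equation}\label{chain}
r^2\Delta\bigl[F(\rho,\mu(t))\bigr]
=r^2\Delta_{x'}F+2\mu'\rho F_{\rho\mu}+\bigl(\mu''+(N-1)\mu'\bigr)F_\mu+\mu'^2F_{\mu\mu},
\end{equation}
where $\Delta_{x'}F$ is taken with $\mu$ fixed.

Let $P_j$ be the Gegenbauer polynomial of degree $j$ and index $(M-1)/2$, normalized by $P_j(1)=1$. It has the parity of $j$ and satisfies
\begin{equation*}
AP_j=-\nu_jP_j,\qquad A:=(1-\zeta^2)\partial_\zeta^2-M\zeta\partial_\zeta,\qquad \nu_j:=j(j+M-1).
\end{equation*}
For even $\ell$ we have $P_\ell(\pm1)=1$, and so
\begin{equation}\label{Paxis}
|1-P_\ell(\zeta)|\le C(\rho/r)^2.
\end{equation}

\section{Construction of the solutions}\label{sec:construction}

We treat two cases at once. In each, $\ell$ is an even integer.
\begin{itemize}
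\item \emph{Interior case:} $\ell>\sigma$, $I:=(-\infty,0]$ and $k:=\ell$.
\item \emph{Exterior case:} $\ell\ge0$, $I:=[0,\infty)$ and $k:=-(\ell+M-1)$.
\end{itemize}
In both cases $k(k+M-1)=\nu_\ell$ and $b:=2k+M-1\ne0$. We work on $D:=\{x\ne0:\log|x|\in I\}$.

\subsection{Reformulation of the equation}

Put $\tau:=\min\{1,|k-\sigma|/2\}$ and $\alpha:=\tau/\sigma\in(0,1)$. For a large parameter $T_0\ge1$, define
\begin{equation*}
T(t):=T_0+\alpha|t|,\qquad \delta(t):=T(t)^{-1/4}\le T_0^{-1/4}.
\end{equation*}
Then
\begin{equation}\label{slow}
|\delta'|+|\delta''|\le\frac{\delta}{T_0}\quad\text{on }I,
\qquad \delta(t')\le(1+|t-t'|)\,\delta(t)\quad\text{for }t,t'\in\R.
\end{equation}
We call $\kappa\in C^1(I)$ \emph{admissible} if $|\kappa|+|\kappa'|\le\tau$. For such $\kappa$, set
\begin{equation}\label{mu}
\mu(t):=-T_0+\frac1\sigma\int_0^t(k+\kappa),\qquad \lambda:=e^{\mu(t)},\qquad s:=\frac\rho\lambda.
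\end{equation}
From now on $V,\xi,\eta,\omega$ are evaluated at this $s$. All constants are independent of $T_0$ and $\kappa$.

We have $|\mu'|+|\mu''|\le C$. Moreover, $\mu'-1\ge\alpha$ in the interior case and $\mu'-1\le-\alpha$ in the exterior case. Hence
\begin{equation}\label{thin}
\frac\lambda r\le e^{-T},\qquad \omega\,\frac\rho r\le2\delta^2\qquad\text{in }D.
\end{equation}
To check the second inequality, note that $\omega\le(T/2)^{-1/2}$ if $s\ge e^{T/2}$, and that $\rho/r=s\lambda/r\le e^{-T/2}\le T^{-1/2}$ otherwise.

Let $\cU(x):=U_\lambda(\rho)$ and $\cZ(x):=Z_\lambda(\rho)>0$. Both belong to $C^2(D)$. We look for a solution of the form
\begin{equation}\label{ansatz}
u=\cU+\frac{1-G}\sigma\,\cZ,
\end{equation}
with $G$ axially symmetric and close to $P_\ell(\zeta)$. Since $\rho\partial_\rho Z_\lambda=(\eta-\gamma)Z_\lambda$ and $\lambda\partial_\lambda Z_\lambda=(\sigma-\eta)Z_\lambda$, we have
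\begin{equation}\label{gradZ}
\nabla\log\cZ=(\eta-\gamma)\nabla\log\rho+(\sigma-\eta)\mu'\,\nabla\log r.
\end{equation}
Introduce the operators
\begin{equation*}
\cL_\kappa:=r^2\bigl(\Delta+2\nabla\log\cZ\cdot\nabla\bigr),\qquad
\cL_*:=\partial_t^2+b\,\partial_t+A.
\end{equation*}
By \eqref{polar} and \eqref{gradZ}, on axially symmetric functions,
\begin{equation}\label{Lkappa}
\cL_\kappa=\cL_*+2\kappa\,\partial_t+2\eta\bigl[(1-\mu')\partial_t-\zeta\partial_\zeta\bigr].
\end{equation}
We also need the continuous function
\begin{equation}\label{q}
q:=r^2f''(\cU)\cZ=(r/\rho)^2\,V\xi.
\end{equation}

\begin{lemma}\label{lem:equation}
There is $c_1>0$ with the following property. Let $\kappa$ be admissible, let $\xi|1-G|\le c_1$, and define $u$ by \eqref{ansatz}. Then $u>0$ in the power case, and
\begin{equation}\label{taylor}
\left|\frac{f'(u)}{f'(\cU)}-1\right|\le C\xi|1-G|\le\frac12,\qquad |Q|\le Cq\,|1-G|^2,
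\end{equation}
where $Q:=\sigma r^2\cZ^{-1}\bigl[f(u)-f(\cU)-f'(\cU)(u-\cU)\bigr]$. If $G\in W^{2,2n}_{\loc}(D)$, the equation $-\Delta u=f(u)$ is equivalent to
\begin{equation}\label{Geq}
\cL_\kappa G+(\nu_\ell+\kappa'+b\kappa+\kappa^2)G+e_1G+e_2=Q.
\end{equation}
Here $e_1,e_2$ are polynomials in $\mu',\mu'',\eta,\dot\eta$, and $|e_1|+|e_2|\le C\omega$.
\end{lemma}

\begin{proof}
In the power case $(u-\cU)/\cU=\xi(1-G)/((p-1)\sigma)$, and in the exponential case $u-\cU=\xi(1-G)/\sigma$. So \eqref{taylor} follows from Taylor's formula when $c_1$ is small.

Apply \eqref{chain} to $U_{e^\mu}(\rho)$ and to $Z_{e^\mu}(\rho)$. Using $\rho\partial_\rho\eta=\dot\eta=-\partial_\mu\eta$, we get
\begin{equation*}
r^2\bigl(\Delta\cU+f(\cU)\bigr)=-\beta_0\cZ,\qquad
r^2\bigl(\Delta\cZ+f'(\cU)\cZ\bigr)=\beta_1\cZ,
\end{equation*}
where
\begin{equation*}
\beta_0=\mu''+(M-1)\mu'+\sigma\mu'^2+\eta\,\mu'(2-\mu'),\qquad
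\beta_1=(\sigma-\eta)\beta_0-\dot\eta\,\mu'(2-\mu').
\end{equation*}
Consequently,
\begin{equation*}
-\sigma r^2\cZ^{-1}\bigl(\Delta u+f(u)\bigr)=\cL_\kappa G+\beta_1G+\sigma\beta_0-\beta_1-Q.
\end{equation*}
Since $\sigma\mu'=k+\kappa$, we have
\begin{equation*}
\Gamma:=\sigma\bigl(\mu''+(M-1)\mu'+\sigma\mu'^2\bigr)=\nu_\ell+\kappa'+b\kappa+\kappa^2.
\end{equation*}
Both $\sigma\beta_0$ and $\beta_1$ differ from $\Gamma$ by at most $C(\eta+|\dot\eta|)\le C\omega$. It remains to put $e_1:=\beta_1-\Gamma$ and $e_2:=\sigma\beta_0-\beta_1$.
\end{proof}

\subsection{The linear problem}

The operator $1-\cL_\kappa$ can be inverted on sources that are large near the axis. Let
\begin{equation*}
w:=\frac r\rho+q\ge1,
\end{equation*}
with $w=+\infty$ on the axis.

\begin{lemma}\label{lem:linear}
There are constants $C_0\ge1$ and $C_\varepsilon$, for $0<\varepsilon<1/2$, such that the following holds for all large $T_0$ and all admissible $\kappa$. If $h\in C(D)$ is axially symmetric and $|h|\le\delta w$, then
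\begin{equation}\label{linear}
(1-\cL_\kappa)\phi=h\quad\text{in }D,\qquad \phi=0\quad\text{on }\partial B_1,
\end{equation}
has exactly one bounded solution $\phi\in W^{2,2n}_{\loc}(D)$. It is axially symmetric, and
\begin{equation*}
|\phi|\le C_0\delta\quad\text{in }D,\qquad
|\partial_\zeta\phi|\le C_\varepsilon\delta\quad\text{for }|\zeta|\le1-\varepsilon.
\end{equation*}
\end{lemma}

\begin{proof}
\noindent\textbf{Step 1 (A bounded barrier).}
For $0<\iota\le1$, let $R:=(1-\zeta^2+\iota^2)^{1/2}\le\sqrt2$. We use \eqref{Lkappa}, $M+2\eta\ge2$ and $1-\zeta^2\le R^2$ to obtain
\begin{equation*}
\cL_\kappa R=-\frac{1-\zeta^2}R-\frac{(1-\zeta^2)\zeta^2}{R^3}+(M+2\eta)\frac{\zeta^2}R
\ge\frac{\zeta^2}R-R\ge\frac1R-3.
\end{equation*}
Next consider $\eta=\eta(\rho/\lambda)$ as a $C^2$ function on $D$. We have $\nabla\eta=\dot\eta\,(\nabla\log\rho-\mu'\nabla\log r)$ and $r^2\nabla\log\rho\cdot\nabla\log r=1$. Thus \eqref{chain}, \eqref{gradZ} and \eqref{etaeq} give
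\begin{equation*}
\cL_\kappa\eta=\frac{r^2}{\rho^2}\bigl[\ddot\eta+(N-2)\dot\eta+2(\eta-\gamma)\dot\eta\bigr]+\mathcal O(1)
=-q+\mathcal O(1).
\end{equation*}
Put $W:=K-R+\eta$ with $K\ge2$, so that $0<W\le K+\gamma$ and $|\partial_tW|=|(1-\mu')\dot\eta|\le C$. By \eqref{Lkappa} and \eqref{slow}, $|\cL_\kappa\delta|\le\delta/2$ for large $T_0$. Therefore
\begin{align*}
(1-\cL_\kappa)(\delta W)&=W(\delta-\cL_\kappa\delta)-\delta\,\cL_\kappa W-2\delta'\partial_tW\\
&\ge\delta\Bigl(\frac K2-C+\frac1R+q\Bigr)\ge\delta\Bigl(\frac1R+q\Bigr),
\end{align*}
once $K$ is fixed large enough, independently of $\iota$, $T_0$ and $\kappa$.

\medskip\noindent\textbf{Step 2 (Existence and uniqueness).}
On the compact annulus $D_j:=D\cap\{|t|\le j\}$, the operator $\cL_\kappa$ is uniformly elliptic in $x$ with continuous coefficients. Let $\phi_j\in W^{2,2n}(D_j)$ solve $(1-\cL_\kappa)\phi_j=h$ with zero boundary values \cite[Theorem~9.15]{GT}. Choose $\iota$ so that $|h|\le\delta/\iota$ on $D_j$. Then
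\begin{equation*}
|h|\le\delta\bigl(\min\{r/\rho,1/\iota\}+q\bigr)\le2\delta\Bigl(\frac1R+q\Bigr)\quad\text{on }D_j.
\end{equation*}
The maximum principle gives $|\phi_j|\le2\delta W\le C_0\delta$, with $C_0:=2(K+\gamma)$. By local $W^{2,2n}$ estimates, a subsequence converges to a solution of \eqref{linear} with the same bound.

For small $\beta>0$, formula \eqref{Lkappa} shows that $(1-\cL_\kappa)e^{\beta|t|}\ge0$ in $D$. The difference of two bounded solutions is therefore bounded in absolute value by every positive multiple of $e^{\beta|t|}$, and so it vanishes. Uniqueness implies axial symmetry.

\medskip\noindent\textbf{Step 3 (The gradient bound).}
On $I\times\{|\zeta|\le1-\varepsilon/2\}$, the operator \eqref{Lkappa} is uniformly elliptic in $(t,\zeta)$. Its principal part is fixed and its other coefficients are uniformly bounded. By \eqref{q}, $w\le C/\varepsilon$ there. The bound for $\partial_\zeta\phi$ follows from \eqref{slow} and the interior and boundary $W^{2,2n}$ estimates on rectangles of unit length.
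\end{proof}

\subsection{The fixed point argument}

\begin{proposition}\label{prop:existence}
For all large $T_0$ there are an admissible $\kappa$ and an axially symmetric $G\in W^{2,2n}_{\loc}(D)$ such that \eqref{ansatz} is a smooth solution of $-\Delta u=f(u)$ in the interior of $D$. Moreover,
\begin{equation}\label{finalest}
|\kappa|\le C\delta,\qquad |1-G|\le C(\rho/r)^2+C\delta,\qquad \xi|1-G|\le C\delta,
\end{equation}
with $C$ independent of $T_0$.
\end{proposition}

\begin{proof}
Choose first $\varepsilon\in(0,1/2)$ small and then an integer $J>\ell$ large, so that
\begin{equation}\label{choice}
\vartheta:=4\sqrt\varepsilon+\Bigl(C_\varepsilon+\frac2\varepsilon\Bigr)J^{-1/2}\le\frac1{2C_0(\nu_\ell+1)}.
\end{equation}
The numbers $\varepsilon$ and $J$ depend only on $n,f,\ell$, so from now on constants may depend on them. Let $\mathcal K$ be the set of all $\phi\in C(I\times[-1,1])$ such that $|\phi|\le\delta$ and
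\begin{equation*}
|\phi(t,\zeta)-\phi(t,\zeta')|\le C_\varepsilon\delta(t)|\zeta-\zeta'|\quad\text{for }|\zeta|,|\zeta'|\le1-\varepsilon.
\end{equation*}
This set is nonempty, convex, and closed under locally uniform convergence.

\medskip\noindent\textbf{Step 1 (Approximation by polynomials).}
For $\phi\in\mathcal K$, consider the Bernstein polynomial
\begin{equation*}
\cB\phi(t,\zeta):=\sum_{i=0}^J\phi\Bigl(t,\frac{2i}J-1\Bigr)\binom Ji
\Bigl(\frac{1+\zeta}2\Bigr)^i\Bigl(\frac{1-\zeta}2\Bigr)^{J-i}.
\end{equation*}
It is the expectation of $\phi(t,X)$ for a random variable $X\in[-1,1]$ with mean $\zeta$ and variance at most $1/J$. If $|\zeta|\le1-2\varepsilon$, then
\begin{equation*}
|\phi(t,X)-\phi(t,\zeta)|\le(C_\varepsilon+2/\varepsilon)\,\delta\,|X-\zeta|.
\end{equation*}
Indeed, we use the Lipschitz condition when $|X-\zeta|\le\varepsilon$, and $|\phi|\le\delta$ otherwise. If $|\zeta|>1-2\varepsilon$, then $\rho/r\le2\sqrt\varepsilon$, so $|\phi-\cB\phi|\le2\delta\le4\sqrt\varepsilon\,\delta w$. In both cases,
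\begin{equation}\label{bernstein}
|\phi-\cB\phi|\le\vartheta\,\delta w.
\end{equation}

\medskip\noindent\textbf{Step 2 (The finite system and the choice of scale).}
Expand
\begin{equation*}
-(\nu_\ell+1)\cB\phi=\sum_{j=0}^Jh_j(t)P_j(\zeta),
\end{equation*}
and extend each $h_j$ evenly to $\R$. These functions are continuous and $|h_j|\le C\delta$. For real $z\ne0$ and bounded continuous $h$, let $\mathcal R_zh$ be the bounded solution of $a'-za=h$ on $\R$. It is the convolution of $h$ with an exponentially decaying kernel. By \eqref{slow}, $|h|\le\delta$ implies $|\mathcal R_zh|+|(\mathcal R_zh)'|\le C_z\delta$.

The roots of $z^2+bz+\nu_\ell-\nu_j$ are $z_j=j-k$ and $\tilde z_j=-(j+M-1)-k$. For $j\ne\ell$ their product $\nu_\ell-\nu_j$ is nonzero. Define
\begin{equation*}
\Pi:=\sum_{j\le J,\ j\ne\ell}(\mathcal R_{z_j}\mathcal R_{\tilde z_j}h_j)(t)\,P_j(\zeta),
\qquad \kappa:=\mathcal R_{-b}h_\ell.
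\end{equation*}
Then $\Pi\in C^2$, $\kappa\in C^1$, and
\begin{gather}
(\cL_*+\nu_\ell)\Pi+(\kappa'+b\kappa)P_\ell=-(\nu_\ell+1)\cB\phi,\label{outer}\\
|\Pi|+|\partial_t\Pi|+|\partial_\zeta\Pi|+|\kappa|+|\kappa'|\le C\delta.\label{outerest}
\end{gather}
In particular, $\kappa$ is admissible for large $T_0$. We use this $\kappa$ in \eqref{mu} and put
\begin{equation*}
G:=P_\ell+\Pi+\phi.
\end{equation*}
By \eqref{Paxis}, \eqref{outerest}, \eqref{thin} and $\xi\le C\omega$, the estimates \eqref{finalest} hold for every $\phi\in\mathcal K$. Hence Lemma~\ref{lem:equation} applies for large $T_0$.

\medskip\noindent\textbf{Step 3 (The equation for $\phi$).}
Insert $G$ into \eqref{Geq}, and use \eqref{outer} and $(\cL_*+\nu_\ell)P_\ell=0$. The equation becomes $(1-\cL_\kappa)\phi=H[\phi]$, where
\begin{align*}
H[\phi]:={}&(\nu_\ell+1)(\phi-\cB\phi)-Q\\
&+(\cL_\kappa-\cL_*)(P_\ell+\Pi)+(\kappa'+b\kappa)(\Pi+\phi)+\kappa^2G+e_1G+e_2.
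\end{align*}
No derivative of $\phi$ occurs here, so $H[\phi]$ is a continuous function on $D$ for every $\phi\in\mathcal K$. By \eqref{Lkappa} and \eqref{outerest}, the second line is at most $C(\omega+\delta^2)$ in absolute value. By \eqref{taylor}, \eqref{finalest} and \eqref{q},
\begin{equation*}
|Q|\le Cq\bigl((\rho/r)^4+\delta^2\bigr)\le C\omega+C\delta^2q.
\end{equation*}
Since $\omega\le2\delta^2w$ by \eqref{thin}, we conclude from \eqref{bernstein} and \eqref{choice} that
\begin{equation}\label{Hest}
|H[\phi]|\le\Bigl(\frac1{2C_0}+CT_0^{-1/4}\Bigr)\delta w\le\frac{\delta w}{C_0}
\end{equation}
for large $T_0$. Fix such a $T_0$. Let $\mathcal T\phi$ be the bounded solution of \eqref{linear} with $h=H[\phi]$ and with the function $\kappa$ of Step 2. Lemma~\ref{lem:linear} and \eqref{Hest} show that $\mathcal T$ maps $\mathcal K$ into itself.

\medskip\noindent\textbf{Step 4 (Compactness and continuity).}
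On a compact subset of $D$, the function $\lambda$ lies between two positive constants independent of $\phi\in\mathcal K$. Hence $\nabla\log\cZ$ and $H[\phi]$ are bounded there uniformly in $\phi$. So $\mathcal T(\mathcal K)$ is bounded in $W^{2,2n}_{\loc}(D)$ and relatively compact in $C^1_{\loc}(D)$.

Suppose that $\phi_i\to\phi$ locally uniformly in $\mathcal K$. By dominated convergence, the corresponding $\kappa_i$ and $\Pi_i$ converge in $C^1_{\loc}$, and so $\mu_i\to\mu$ in $C^2_{\loc}$. The coefficients of $\cL_{\kappa_i}$ and the functions $H[\phi_i]$ therefore converge locally uniformly. Every limit point of $\mathcal T\phi_i$ is a bounded solution of the problem defining $\mathcal T\phi$. By uniqueness, $\mathcal T\phi_i\to\mathcal T\phi$.

The Schauder--Tychonoff theorem now gives $\phi\in\mathcal K$ with $\mathcal T\phi=\phi$. The corresponding $G$ belongs to $W^{2,2n}_{\loc}(D)$ and solves \eqref{Geq}. By Lemma~\ref{lem:equation}, $u$ is a strong solution of $-\Delta u=f(u)$, and it is smooth by elliptic regularity.
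\end{proof}

\section{Stability and extremal solutions}\label{sec:consequences}

\subsection{Asymptotics and stability}

\begin{proof}[Proof of Theorems~\ref{thm1} and~\ref{thm4}]
Let $u$ be given by Proposition~\ref{prop:existence}. From \eqref{taylor}, \eqref{finalest} and \eqref{profileest},
\begin{equation}\label{twosided}
f'(u)=\bigl(1+\mathcal O(\delta)\bigr)f'(\cU)\simeq\lambda^{-2}(1+s)^{-2}=(\rho+\lambda)^{-2}\quad\text{in }D.
\end{equation}
As $|t|\to\infty$, both $\delta$ and $\kappa$ tend to zero, so $\lambda=r^{k/\sigma+\mathrm o(1)}$. In the exterior case $k=-(\ell+n-2-2\gamma)$, and Theorem~\ref{thm4} follows by taking $\rho=0$. In the interior case we obtain \eqref{profile}, and only stability remains to be shown.

Since $\rho^2f'(\cU)=V\le c_*-c\,\xi$, estimates \eqref{taylor} and \eqref{finalest} give
\begin{equation*}
\rho^2f'(u)\le c_*-c\,\xi+C\xi\bigl((\rho/r)^2+\delta\bigr)\le c_*+C\xi\,(\rho/r)^2
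\end{equation*}
for large $T_0$. Now $\xi\le C\lambda/\rho$, $\lambda/r\le e^{-T_0}r^\alpha$ and $\rho/r\le(\rho/r)^\alpha$. Hence, for large $T_0$,
\begin{equation*}
\rho^2f'(u)\le c_*+Ce^{-T_0}\rho^\alpha\le c_*+\frac{\alpha^2}2\rho^\alpha\quad\text{in }B_1^*.
\end{equation*}
For $0<\rho<1$, the positive function $\Psi:=\rho^{-\gamma}(2-\rho^\alpha)$ satisfies
\begin{equation*}
-\rho^2\Delta\Psi=c_*\Psi+\alpha(\alpha+M-2)\rho^{\alpha-\gamma}
\ge\Bigl(c_*+\frac{\alpha^2}2\rho^\alpha\Bigr)\Psi.
\end{equation*}
Thus $-\Delta\Psi\ge f'(u)\Psi$ in $B_1\cap\{\rho>0\}$. Multiplying by $\varphi^2/\Psi$ and integrating by parts proves \eqref{stable} for $\varphi\in C_c^1(B_1\cap\{\rho>0\})$. These functions are dense in $H_0^1(B_1)$, because the axis has codimension $N\ge3$. By Fatou's lemma, \eqref{stable} holds for every $\varphi\in H_0^1(B_1)$.
\end{proof}

\subsection{Extremal solutions}

We use the following criterion of Brezis and V\'azquez \cite[Theorem~3.1]{BV}. If $v\in H_0^1(\Omega)$ is an unbounded weak solution of \eqref{gelfand}, and $\Lambda\int g'(v)\varphi^2\le\int|\nabla\varphi|^2$ for all $\varphi\in C_c^1(\Omega)$, then $\Lambda=\Lambda^*$ and $v=v^*$.

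\begin{proof}[Proof of Theorem~\ref{thm3}]
Take the solution $u$ just constructed in the interior case, with $2\ell/\sigma>\max\{K,2\}$. By Sard's theorem, $u$ has a regular value $L>\max_{\partial B_{1/2}}u$. Since $u\to+\infty$ at the origin, the set $\{0\}\cup\{0<|x|<1/2:u(x)>L\}$ is open and has smooth boundary. Let $\Omega$ be its component containing $0$. Put
\begin{equation*}
v:=\frac uL-1,\quad\Lambda:=L^{p-1},\qquad\text{or}\qquad v:=u-L,\quad\Lambda:=e^L,
\end{equation*}
according to the nonlinearity. Then $v$ is positive in $\Omega\setminus\{0\}$, unbounded, and smooth on $\overline\Omega\setminus\{0\}$. It solves \eqref{gelfand} away from $0$, and $\Lambda g'(v)=f'(u)$.

Let $x\in B_{1/2}$ with $\rho=|x'|>0$. On $B_{\rho/4}(x)$, the distance to the axis, the radius $r$ and the scale $\lambda$ vary only by bounded factors. By \eqref{twosided}, on this ball the oscillation of $u$ is at most $C\rho^{-m}$ and $f(u)\le C\rho^{-m-2}$. The interior gradient estimate gives $|\nabla u(x)|\le C\rho^{-m-1}$. Since $2m+2<N$, we obtain $u,\nabla u\in L^2(\Omega)$ and $f(u)\in L^1(\Omega)$. A point has zero capacity, so $v\in H_0^1(\Omega)$ and $v$ is a weak solution in all of $\Omega$.

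We have proved \eqref{stable} for all $\varphi\in H_0^1(B_1)$. The criterion therefore gives $v=v^*$, and the growth of $g'(v^*)$ along the axis follows from Theorem~\ref{thm1}.
\end{proof}

\section{Upper bound below the threshold}\label{sec:upper}

In this section $f(u)=u^p$ and \eqref{JL} fails. We combine the selection of blow-up points used in \cite[Proposition~4.4]{AFPY} with Farina's estimate~\cite{Fa} and the monotonicity formula of \cite{BVV,Pa}. The argument is a variant of dimension reduction for stable solutions; compare Wang~\cite{Wa}.

By \cite[Proposition~4]{Fa}, a stable solution in $B_{2\varrho}(z)$ satisfies
\begin{equation}\label{farina}
\int_{B_\varrho(z)}u^a\,\ud x\le C_a\varrho^{n-ma}
\quad\text{for }p+1\le a<a_*:=3p-1+2\sqrt{p(p-1)}.
\end{equation}
A computation gives $ma_*=(\sqrt{2m+4}+1)^2+1$. Hence \eqref{JL} fails exactly when $ma_*>n-1$. Testing the equation with $u$ times the square of a cutoff gives
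\begin{equation}\label{cacc}
\int_{B_\varrho(z)}|\nabla u|^2\,\ud x\le C\int_{B_{2\varrho}(z)}\bigl(u^{p+1}+\varrho^{-2}u^2\bigr)\,\ud x.
\end{equation}

For a center $z$, put $v(t,\theta):=e^{mt}u(z+e^t\theta)$ for $\theta\in\mathbb S^{n-1}$, and let $d:=n-2-2m$. Then
\begin{equation*}
v_{tt}+d\,v_t+\Delta_\theta v-m(n-2-m)v+v^p=0.
\end{equation*}
Consequently, the quantity
\begin{equation*}
E(u;z,e^t):=\int_{\mathbb S^{n-1}}\Bigl(\frac12|\nabla_\theta v|^2-\frac12v_t^2+\frac{m(n-2-m)}2v^2-\frac{v^{p+1}}{p+1}\Bigr)\ud\theta
\end{equation*}
satisfies
\begin{equation}\label{mono}
\frac{\ud}{\ud t}E(u;z,e^t)=d\int_{\mathbb S^{n-1}}v_t^2\,\ud\theta.
\end{equation}

\begin{proposition}\label{prop:upper}
If $(n+2)/(n-2)<p<\pJL(n-1)$, every stable solution of \eqref{P} satisfies \eqref{B}.
\end{proposition}

\begin{proof}
Here $d>0$. Fix $p+1\le a<a'<a_*$ with $ma>n-1$. Suppose that $|x_i|^mu(x_i)\to\infty$ for some $x_i\to0$, and put $u_i(x):=|x_i|^mu(|x_i|x)$.

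\medskip\noindent\textbf{Claim 1.}
\emph{A subsequence of $u_i$ converges in $L^a_{\loc}(\R^n\setminus\{0\})$ to $|x|^{-m}\psi(x/|x|)$ for some $\psi\in L^a(\mathbb S^{n-1})$.}

Take $z=0$. Covering annuli by balls and using \eqref{farina} and \eqref{cacc}, we find
\begin{equation*}
\int_t^{t+1}\int_{\mathbb S^{n-1}}\bigl(v_t^2+|\nabla_\theta v|^2+v^{a'}\bigr)\le C\quad\text{for }t\le-2.
\end{equation*}
The nondecreasing function $t\mapsto E(u;0,e^t)$ is thus bounded below. By \eqref{mono}, $v_t\in L^2((-\infty,-2)\times\mathbb S^{n-1})$. The translates $v(\cdot+\log|x_i|,\cdot)$ are bounded in $H^1_{\loc}\cap L^{a'}_{\loc}$, and their $t$-derivatives tend to zero in $L^2_{\loc}$. Rellich's theorem and interpolation prove the claim.

\medskip\noindent\textbf{Claim 2.}
\emph{There are $\varepsilon_0>0$ and points $z_i$ with $1/2\le|z_i|\le3/2$ such that, for each fixed $0<\varrho\le1/16$ and all large $i$,}
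\begin{equation*}
E(u_i;z_i,\varrho')\ge\varepsilon_0\quad\text{for }\varrho\le\varrho'\le2\varrho.
\end{equation*}

Let $\hat x_i:=x_i/|x_i|$, and let $z_i$ maximize $(1/2-|z-\hat x_i|)^mu_i(z)$ on $\overline B_{1/2}(\hat x_i)$. The maximum tends to infinity. Hence $\lambda_i:=u_i(z_i)^{-1/m}$ satisfies $\lambda_i=\mathrm o(1/2-|z_i-\hat x_i|)$. For large $i$, the solution $w_i(x):=\lambda_i^mu_i(z_i+\lambda_ix)$ satisfies $w_i(0)=1$ and $w_i\le2^m$ in $B_1$. So $|\nabla w_i|\le C$ in $B_{1/2}$, and
\begin{equation*}
E(w_i;0,r)=r^{2m}\Bigl(\frac{md}2|\mathbb S^{n-1}|+\mathcal O(r)\Bigr)\quad\text{as }r\to0,
\end{equation*}
uniformly in $i$. Thus there are $r_0,\varepsilon_0>0$ with $E(u_i;z_i,\lambda_ir_0)=E(w_i;0,r_0)\ge\varepsilon_0$. Since $\lambda_i\to0$, the claim follows from \eqref{mono}.

\medskip\noindent\textbf{Conclusion.}
Set $X_i:=\varrho^{ma-n}\int_{B_{4\varrho}(z_i)}u_i^a$. Discard the negative terms in $E$ and average the inequality of Claim 2 over $\varrho'\in[\varrho,2\varrho]$. With \eqref{cacc}, H\"older's inequality and $m(p+1)=2m+2$, this gives
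\begin{equation*}
\varepsilon_0\le C\varrho^{2m+2-n}\int_{B_{2\varrho}(z_i)}\bigl(|\nabla u_i|^2+\varrho^{-2}u_i^2\bigr)\,\ud x
\le C\bigl(X_i^{(p+1)/a}+X_i^{2/a}\bigr).
\end{equation*}
The ball $B_{4\varrho}(z_i)$ lies in a spherical shell of thickness $8\varrho$ inside $\{1/4\le|x|\le7/4\}$. By Claim 1,
\begin{equation*}
\limsup_{i\to\infty}X_i\le C\varrho^{ma-n+1}\int_{\mathbb S^{n-1}}\psi^a\,\ud\theta.
\end{equation*}
Since $ma>n-1$, the last two displays contradict each other for small $\varrho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
For $p\le(n+2)/(n-2)$, every solution satisfies \eqref{B} by \cite{Li,Av,GS,CGS}. Proposition~\ref{prop:upper} covers the remaining exponents $p<\pJL(n-1)$. For $p\ge\pJL(n-1)$, Theorem~\ref{thm1} provides stable solutions that violate \eqref{B}.
\end{proof}

\end{document}
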